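# A short proof of the local structure theorem for even-hole-free graphs of large treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alecu, Chudnovsky, Hajebi and Spirkl proved that every (even hole, $K_4$)-free graph of sufficiently large treewidth contains any prescribed $K_4$-free chordal graph as an induced subgraph. We give a short proof that quotes only four textbook results: the theorems of Ramsey and Menger, Dirac's characterization of chordal graphs, and bramble duality. The same argument gives their companion theorem on coned forests.

## 1. Introduction

Graphs are finite and simple, and "contains" means "contains as an induced subgraph". A *hole* is an induced cycle of length at least four, and a graph without holes is *chordal*. The graph $\operatorname{cone}(F)$ is obtained from $F$ by adding a vertex adjacent to all others.

A *theta* is a subdivision of $K_{2,3}$. A *prism* consists of two disjoint triangles joined by three disjoint paths, with no other edges. An *even wheel* is a hole together with a vertex that has an even number, at least four, of neighbours on it. Let $\mathcal E_t$ be the class of graphs containing no $C_4$, theta, prism, even wheel or $K_t$. Thetas, prisms and even wheels contain even holes, so every (even hole, $K_t$)-free graph lies in $\mathcal E_t$.

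**Theorem 1** (Alecu, Chudnovsky, Hajebi and Spirkl [3]).

(a) *For every $K_4$-free chordal graph $H$, every graph in $\mathcal E_4$ of sufficiently large treewidth contains $H$.*

(b) *For every $t$ and every forest $F$, every graph in $\mathcal E_t$ of sufficiently large treewidth contains $\operatorname{cone}(F)$.*

Sintiari and Trotignon [12] constructed, for all $h$ and $w$, an (even hole, $K_4$)-free graph of treewidth more than $w$ with no hole of length at most $h$. Together with (a), this gives the main theorem of [3]: *$H$ is contained in all (even hole, $K_4$)-free graphs of sufficiently large treewidth if and only if $H$ is $K_4$-free and chordal.* The construction also shows that, for $t\ge4$, part (b) holds only for forests. Either part implies the diamond conjecture of [12].

### Previous proofs

The proof in [3] grows $H$ one vertex at a time, taking each new vertex from a large family of holes that share a three-vertex path. It has four substantial ingredients.

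1. Large treewidth forces two vertices joined by many disjoint paths [1]. The proof uses Korhonen's induced grid theorem and a decomposition theorem of Erde and Weißauer.
2. Among many such paths, the initial vertices of some have neighbours on the others [2]. The proof uses a theory of strip structures.
3. A minor operation, the "contraption", preserves the class under suitable hypotheses [3, §3]. This allows ingredient 2 to be applied to the common neighbours of an edge.
4. A vertex with a neighbour on many of the holes has many neighbours on most of them [3, §4]. This takes three successive applications of ingredient 2.

Hajebi [9] later proved a common strengthening of (a) and (b), by constructing approximate layered wheels and applying further Ramsey arguments. I know of no other proof of Theorem 1. A version of ingredient 2 is derived in [4] from a separation theorem of Chudnovsky and Codsi, which concerns the three-in-a-tree problem of [6].

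### What is new

We keep the outer induction of [3] and replace all four ingredients.

- A single *fan lemma* (Lemma 2) replaces ingredients 2 and 3. It treats a vertex and an edge at once, and is proved directly by finding a clique cutset. It needs no minor operation, strip structure or three-in-a-tree theorem.
- A one-paragraph argument (Lemma 3), based on the parity observation in Lemma 1(d), replaces ingredient 4. It suffices to exclude vertices with exactly two neighbours on many holes.
- Section 5 gives an elementary proof of ingredient 1 in the following form.

**Theorem 2.** *Let $k\ge1$. Every $G\in\mathcal E_t$ of treewidth at least $40k^5+t$ has two nonadjacent vertices joined by more than $k$ internally disjoint paths.*

Apart from the explicit bound, Theorem 2 is a special case of the result of [1] quoted in [3]. A reader willing to quote it as well can stop after Section 4. The results of [1, 2, 4] hold in larger classes, and we prove only what is needed for $\mathcal E_t$. For part (b) alone we also quote, as [3] does, a Ramsey-type theorem on trees.

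The following ideas are borrowed. Our "books" are the "kaleidoscopes" of [3], and Lemma 1(c) is a case of [3, Theorem 3.2], reproved here. For a single vertex, the reduction to Claim 1 in the fan lemma appears in [4]. We use Gyárfás's path argument [8] twice, the second time in a version for cycles similar to that in [5].

## 2. Preliminaries

Fix $t$ and let $G\in\mathcal E_t$. In Sections 3 and 4 we may assume $t\ge4$.

We identify induced subgraphs with their vertex sets. The set $N[A]$ consists of $A$ and all its neighbours, and $N(A)=N[A]\setminus A$. Two sets *touch* if they intersect or an edge joins them. A vertex is *complete* to a set if it is adjacent to all its members. The interior of a path $P$ is $P^*$. Since $G$ is $C_4$-free:

**(F)** *The common neighbours of two nonadjacent vertices form a clique. In particular, a stable set includes at most one of them.*

A *lollipop* in a graph $U$ is a pair $(Q,D)$, where $Q$ is an induced path with last vertex $q$, and $D$ is a component of $U-(N[Q-q]\cup\{q\})$ that includes a neighbour of $q$. Its *length* is that of $Q$. Gyárfás's argument is the following observation, which holds because $D$ is connected.

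**(L)** *If $D'$ is a component of $D-N(q)$, then $D'$ is a component of $U-N[Q]$, some $c\in D\cap N(q)$ has a neighbour in $D'$, and $(Q+c,D')$ is a lollipop.*

Let $C$ be an induced cycle of $G$, possibly a triangle. A vertex $v\notin C$ is *odd* if it has an odd number of neighbours on $C$. It is a *cap on the edge $pq$* if its neighbours on $C$ are exactly the adjacent vertices $p,q$. Caps on induced paths are defined in the same way.

Two vertices of $N(C)$ are *linked* if they are joined by a path, possibly an edge, whose interior avoids $N[C]$. Such a path can be chosen induced.

If $v$ has at least three neighbours on $C$, they cut $C$ into edge-disjoint paths, the *sectors* of $v$. For each sector $M$, the set $M+v$ is an induced cycle.

**Lemma 1.** *Let $C$ be an induced cycle of $G$.*

(a) *Every vertex of $N(C)$ is odd or a cap.*

(b) *Linked caps are caps on the same edge.*

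(c) *Two adjacent odd vertices have a common neighbour on $C$.*

(d) *If $z$ is a cap on $pq$, then the vertices of $N(C)$ adjacent to $z$ but to neither $p$ nor $q$ form a clique.*

*Proof.* (a) Any other vertex of $N(C)$ forms a theta or an even wheel with $C$.

(b) Let the induced path $S$ link caps on different edges. If these edges are disjoint, then $C\cup S$ is a prism. If they share a vertex $r$, then $r$ has exactly four neighbours on the hole $(C-r)\cup S$.

(c) Suppose $u,v$ are a counterexample. If each has just one neighbour on $C$, we obtain a $C_4$ or a theta. So assume $u$ has at least three. Then $v$ has an odd number of neighbours in some sector $M$ of $u$, and is adjacent to neither end of $M$. On the cycle $M+u$, the vertex $v$ is neither odd nor a cap, contrary to (a).

(d) Suppose two such vertices $s,s'$ are nonadjacent. By (a) and (b), $s$ is odd. They have no common neighbour on $C$, since it would be nonadjacent to $z$, contrary to (F). Delete the edge $pq$ from $C$, and cut the resulting path at the neighbours of $s'$. Then $s$ has an odd number of neighbours in some piece $M$, and is adjacent to neither end of $M$.

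If $p$ or $q$ is an end of $M$, then $s$ is neither odd nor a cap on the induced cycle $M+s'+z$, contrary to (a). Otherwise $s$ and $z$ are both odd on the induced cycle $M+s'$ and have no common neighbour there, contrary to (c). ∎

## 3. The fan lemma

Let $K$ be a clique with one or two vertices. A *$K$-fan* is a family of induced paths of positive length in $G-K$ such that:

- the paths start at the same vertex $b$ and are otherwise disjoint;
- the last vertex of each path, its *tip*, is its only vertex complete to $K$.

**Lemma 2.** *For every $m$ there is a number $f(m)$, depending only on $m$ and $t$, with the following property. Every $K$-fan with at least $f(m)$ paths includes paths $P_1,\dots,P_m$ whose tips $x_1,\dots,x_m$ form a stable set, such that $x_i$ has a neighbour in $P_j^*$ whenever $i<j$.*

*Proof.* Number the paths, and colour each pair $i<j$ by the first statement that holds:

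1. $x_i$ is adjacent to $x_j$;
2. $x_i$ has a neighbour in $P_j^*$;
3. $x_j$ has a neighbour in $P_i^*$;
4. $P_i-b$ touches $P_j-b$;
5. $P_i-b$ does not touch $P_j-b$.

By Ramsey's theorem we may pass to a monochromatic family of $\max(m,t^2+t)$ paths. Colour 1 would give a $K_t$. Colours 2 and 3 give the lemma, after reversing the order if necessary.

Suppose the colour is 4 or 5, and let $U$ be the connected graph induced on the union of the paths. **The tips have degree one in $U$, and they are its only vertices complete to $K$.** From now on paths and neighbourhoods are taken in $U$, except when we apply Lemma 1.

**Claim 1.** *$U$ contains no claw, by which we mean an induced subdivision of $K_{1,3}$ whose three leaves are tips.*

The centre of a claw is not a tip, so it is nonadjacent to some $u\in K$. Follow each of the three legs from the centre to the first neighbour of $u$. Together with $u$, this gives a theta in $G$, proving the claim.

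Claim 1 excludes colour 5, so the sets $P_i-b$ pairwise touch. We shall contradict this by finding a clique that separates many tips from many others.

A *route* is an induced path between two distinct tips. A *side* of a route $R$ is a component of $U-N[R]$ that includes a tip.

**Claim 2.** *Let $R=r_1\dots r_\ell$ be a route. Every tip outside $R$ lies in a side, and no vertex of $N(R)$ has neighbours in two sides. For each side $D$, all vertices of $N(D)$ are caps on the same edge of $R$, called the edge of $D$.*

The ends of $R$ have no neighbours outside $R$. So a tip in $N(R)$ would form a claw with $R$. A vertex of $N(R)$ with neighbours in two sides would be the centre of a claw, with one leg in each side and one along $R$.

Let $c\in N(D)$, and take an induced path from $c$ through $D$ to a tip. If $c$ has just one neighbour on $R$, that neighbour is the centre of a claw. If its first and last neighbours on $R$ are distinct and nonadjacent, then $c$ is the centre of a claw. Hence $c$ is a cap.

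Suppose $c,c'\in N(D)$ are caps on $r_ir_{i+1}$ and $r_jr_{j+1}$, with $i<j$. An induced $c$–$c'$ path with interior in $D$ forms, with $r_{i+1}\dots r_j$, an induced cycle $C$. The vertices $r_i$ and $r_{j+1}$ are caps on different edges of $C$, and the other vertices of $R-C$ lie outside $N[C]$.

Each $u\in K$ is adjacent to both ends of $R$. If $u$ had no neighbour on $C$, the two caps $r_i,r_{j+1}$ would be linked through $u$. If $u$ were a cap on $C$, it would be linked to both. Either case contradicts Lemma 1(b). Thus every vertex of $K$ is odd on $C$. It follows, using Lemma 1(c) if $|K|=2$, that some vertex of $C$ is complete to $K$. That vertex is a tip, but tips have degree one. This proves the claim.

**Claim 3.** *For each side $D$ of a route $R$, some clique meets every path from a tip outside $D$ to a tip in $D$.*

Let $P$ be such a path, from $y\notin D$ to $x\in D$. It meets $N(D)$. We show that it also meets the set of vertices complete to $N(D)$. This suffices, because one of these two sets is a clique by (F).

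We may assume that $y$ is an end of $R$. Indeed, otherwise $y$ lies in another side $D'$. Let $r_ir_{i+1}$ and $r_jr_{j+1}$ be the edges of $D$ and $D'$, where $j\le i$ by symmetry. Form a route from $y$ through $D'$ to a vertex of $N(D')$, and then along $r_{j+1}\dots r_\ell$. By Claim 2 it does not touch $D$. It passes through $r_{i+1}$, which is complete to $N(D)$. So $D$ is also a side of this route, and we use it in place of $R$.

Now let $y=r_1$, and let $r_ir_{i+1}$ be the edge of $D$; note that $i\ge2$. For any $c\in N(D)$, form a route $R_c$ from $x$ through $D$ to $c$, and then along $r_{i+1}\dots r_\ell$. The path $r_1\dots r_{i-1}$ avoids $N[R_c]$, and $r_i$ is a cap on the edge $cr_{i+1}$ of $R_c$. So the side of $R_c$ that includes $y$ has edge $cr_{i+1}$.

By Claim 2, the first vertex of $P$ in $N[R_c]$ is therefore adjacent to both $c$ and $r_{i+1}$. It must be the first neighbour of $r_{i+1}$ on $P$, so it does not depend on $c$. Hence it is complete to $N(D)$, proving the claim.

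**Claim 4.** *Some side of some route includes at least $t$, but fewer than $t^2$, tips.*

Choose a longest lollipop $(Q,D)$ in $U$ such that $Q$ starts at a tip and $D$ includes at least $t^2$ tips. One exists, since we may take $Q$ to be a single tip. Let $q$ be the last vertex of $Q$. Each tip in $D$ has its only neighbour in $D$, so is nonadjacent to $q$.

Let $D_1,\dots,D_s$ be the components of $D-N(q)$ that include tips, and choose $c_i$ for $D_i$ as in (L). By maximality each $D_i$ includes fewer than $t^2$ tips, so $s\ge2$. Let $L_i$ be an induced path from $c_i$ through $D_i$ to a tip.

For $i\ne j$, the vertex $c_i$ has no neighbour in $D_j$. Otherwise it would be the centre of a claw with legs in $Q$, $D_i$ and $D_j$. Thus the $c_i$ are distinct, and in particular $q$ is not a tip. They are also pairwise adjacent, since otherwise $Q\cup L_i\cup L_j$ is a claw.

Hence $s<t$, and we may assume that $D_1$ includes at least $t$ tips. It is a component of $U-N[Q]$ and does not touch $L_2$, so it is a side of the route $Q\cup L_2$. This proves the claim.

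Take a side $D$ as in Claim 4, and a clique $S$ for it as in Claim 3. There are at least $t$ tips in $D$ and at least $t$ outside it, while $|S|<t$. So there are $x_i\in D$ and $x_j\notin D$ such that $P_i-b$ and $P_j-b$ both avoid $S$. These sets touch, so their union includes an $x_j$–$x_i$ path avoiding $S$, a contradiction. ∎

## 4. Proof of Theorem 1

A *book* consists of an induced path $xay$, its *spine*, and holes $C_1,\dots,C_n$, its *pages*, which include the spine and are otherwise disjoint. Write $W_i$ for the $x$–$y$ path $C_i-a$.

A vertex is *heavy* for the book if it lies on no page, has no neighbour on the spine, and has a neighbour on every page. Heavy vertices remain heavy when pages are discarded.

**Lemma 3.** *A heavy vertex $z$ is a cap on fewer than $f(t+4)$ pages.*

*Proof.* Suppose $z$ is a cap on an edge $p_iq_i$ of each of $f(t+4)$ pages, with $p_i$ nearer to $x$ on $W_i$. The subpaths of the $W_i$ from $x$ to $p_i$ form a $\{z\}$-fan. By Lemma 2, we may renumber so that $\{p_1,\dots,p_{t+4}\}$ is stable and each of $p_1,\dots,p_4$ has a neighbour on each of $C_5,\dots,C_{t+4}$. Two of $q_5,\dots,q_{t+4}$ are nonadjacent. By (F), they have at most one common neighbour among $p_1,\dots,p_4$. So one of them, say $q_j$, has two nonneighbours among $p_1,\dots,p_4$. These two vertices contradict Lemma 1(d) for the cap $z$ on $C_j$. ∎

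**Lemma 4 (adding a vertex).** *Let $Z$ be a set of $h$ heavy vertices for a book with at least $2f(t+4)+f(h+m+2)$ pages. Let $K\subseteq Z$ be a clique with one or two vertices. Then there is a vertex $z\notin Z$ such that:*

- *$z$ is complete to $K$, and so is every neighbour of $z$ in $Z\setminus K$;*
- *all vertices of $Z+z$ are heavy for a book formed by $m$ of the pages.*

*Proof.* Discard the pages on which a vertex of $K$ is a cap. By Lemma 3, at least $f(h+m+2)$ remain. By Lemma 1(a) and (c), each remaining page has a vertex complete to $K$, necessarily in $W_i^*$. Let $z_i$ be the first such vertex from $x$.

The subpaths from $x$ to $z_i$ form a $K$-fan. By Lemma 2, we may renumber so that $\{z_1,\dots,z_{h+2}\}$ is stable and each of its vertices has a neighbour on each of $C_{h+3},\dots,C_{h+m+2}$.

Consider $x$, $y$ and the vertices of $Z\setminus K$ that are not complete to $K$. There are at most $h+1$ of them. Each has a nonneighbour in $K$, so by (F) is adjacent to at most one of $z_1,\dots,z_{h+2}$. Choose $z$ among these tips adjacent to none of them. It is also nonadjacent to $a$, since its page is a hole. So $z$ and the pages $C_{h+3},\dots,C_{h+m+2}$ are as required. ∎

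**Lemma 5 (the first vertex).** *For every $m$, every $G\in\mathcal E_t$ of sufficiently large treewidth has a book with $m$ pages and a heavy vertex.*

*Proof.* Put $n_2=f(m+2)$, $n_1=f(n_2+1)$ and $n_0=f(n_1+2)$. By Theorem 2, some nonadjacent vertices $a,b$ are joined by $n_0$ internally disjoint paths, which we may take to be induced. Deleting $a$ gives an $\{a\}$-fan.

By Lemma 2, two nonadjacent tips $x,y$ both have neighbours in the interiors of $n_1$ other paths of this fan. These interiors include no neighbour of $a$. Choosing an induced $x$–$y$ path $W_i$ through each gives a book with spine $xay$.

The paths $W_i-x$ form an $\{x\}$-fan starting at $y$. By Lemma 2, one tip $u$ has a neighbour in $(W_i-x)^*$ for $n_2$ other indices $i$. It is nonadjacent to $y$, since otherwise $\{x,u,y,a\}$ induces a $C_4$.

For these indices, the subpaths of $W_i$ from $y$ to the first neighbour of $u$ form a $\{u\}$-fan, whose tips are nonadjacent to $x$ and $a$. By Lemma 2, two nonadjacent tips of this fan have neighbours on $m$ further pages. By (F) applied to $u$ and $y$, one of the two is nonadjacent to $y$. It is heavy for those $m$ pages. ∎

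**Proof of Theorem 1(a).** Call a graph $H$ *persistent* if, for every $m$, every $G\in\mathcal E_4$ of sufficiently large treewidth has a book with $m$ pages and a set of heavy vertices inducing a copy of $H$. Induced subgraphs of persistent graphs are persistent, and $K_1$ is persistent by Lemma 5.

By Dirac's theorem [7], every non-null $K_4$-free chordal graph is built from $K_1$ by repeatedly adding a vertex whose neighbourhood is a clique $K$ with $|K|\le2$. We check that this operation preserves persistence.

- If $|K|=2$, apply Lemma 4. The new vertex has no neighbour in $Z\setminus K$, since that would create a $K_4$.
- If $K=\{u\}$ and $u$ is isolated, apply Lemma 4. No vertex of $Z\setminus K$ is complete to $K$, so again there is no extra neighbour.
- If $K=\{u\}$ and $u$ has a neighbour $v$, use the first case twice. Add $z'$ with neighbourhood $\{u,v\}$, add $z$ with neighbourhood $\{u,z'\}$, and delete $z'$.
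- If $K=\emptyset$, add a pendant vertex $z'$ anywhere, add a pendant vertex at $z'$, and delete $z'$.

So every $K_4$-free chordal graph is persistent. ∎

**Proof of Theorem 1(b).** We use the following theorem of Kierstead and Penrice [10], also quoted in [3, §6]. *For every tree $T$ and all $s,t$, there is a tree $T'$ such that every graph with a subgraph isomorphic to $T'$ has an induced $K_t$, $K_{s,s}$ or $T$.* Apply it with $s=2$ to a tree $T$ containing $F$.

Start with a heavy vertex $u$ from Lemma 5, for a book with sufficiently many pages. Add the vertices of $T'$ one at a time by Lemma 4. For the root take $K=\{u\}$, and for each later vertex let $K$ consist of $u$ and its parent. This gives $T'$ as a subgraph of $N(u)$. Since $G$ contains neither $K_t$ nor $K_{2,2}$, the graph $N(u)$ contains $F$. Hence $G$ contains $\operatorname{cone}(F)$. ∎

## 5. Proof of Theorem 2

This section uses only Section 2. For an induced cycle $C$, call $c,c'\in N(C)$ *close* if some neighbour of $c$ on $C$ is equal or adjacent to some neighbour of $c'$ on $C$.

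**Lemma 6.** *Two linked vertices that are both caps, or both odd, are close.*

*Proof.* For caps this is Lemma 1(b). For odd vertices $c,c'$ we use induction on the length of an induced linking path $S$, for all cycles at once. Length one is Lemma 1(c).

Suppose $S$ is longer and $c,c'$ are not close. Since $C\cup S$ is not a theta, we may assume $c$ has at least three neighbours on $C$. Then $c'$ has an odd number of neighbours in some sector $M$ of $c$, and is adjacent to neither end of $M$. On the cycle $M+c$, the two ends of $S-c$ are odd, linked and not close. This contradicts the induction hypothesis. ∎

Suppose $G$ is a counterexample to Theorem 2. By bramble duality [11], a graph of treewidth $w$ has a family $\mathcal B$ of pairwise touching, nonempty, connected vertex sets such that no set of at most $w$ vertices meets them all. Fix such a family for $G$.

Call a connected set *big* if it includes a member of $\mathcal B$. Any two big sets touch. Say that $Y$ *shields* $A$ if every big set that meets $A$ also meets $Y$. The *rank* $\rho(A)$ is the least size of a set shielding $A$. The following properties are immediate.

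**(R1)** *Rank is monotone and subadditive, and $\rho(A)\le|A|$. If $Y$ shields $A$, then $\rho(A)\le\rho(Y)$.*

**(R2)** *If $Y$ meets every $A$–$A'$ path, then $Y$ shields $A$ or $A'$.*

By Menger's theorem, any two nonadjacent vertices $u,v$ are separated by a set of at most $k$ other vertices. By (R2), this set shields $N[u]$ or $N[v]$. So the vertices $v$ with $\rho(N[v])>k$ form a clique, of size less than $t$.

Delete this clique, discard the members of $\mathcal B$ that meet it, and pass to the component that includes the remaining members. Old shields restrict to shields in the new graph. We may therefore assume that $G$ is connected and that
$$\rho(V(G))>40k^5,\qquad \rho(N[v])\le k\quad\text{for all }v.$$

If $S$ shields $A$, then $N[S]$ shields $N[A]$, because a big set meeting $N[A]$ can be extended by at most one vertex to meet $A$. Hence:

**(R3)** $\rho(N[A])\le k\rho(A)$. *In particular, if $N[A]$ meets every big set, then $\rho(A)>40k^4$.*

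**Step 1.** *Some induced cycle has rank more than $40k^4$.*

Choose a longest lollipop $(Q,D)$ with $D$ big. One exists, with $Q$ a single vertex. Let $q$ be the last vertex of $Q$. By (L), no component of $D-N(q)$ is big. A big set avoiding $N(D)$ touches $D$, and so lies in $D$. Thus $Y=N(D)\cup N[q]$ meets every big set.

Since $\rho(N[q])\le k$, the set $N(D)\setminus N[q]$ is nonempty. Each of its vertices lies outside $Q$ and has a neighbour on $Q-q$. Choose such a vertex $c$ whose last neighbour $p$ on $Q$ is as early as possible. The subpath of $Q$ from $p$ to $q$, together with an induced $q$–$c$ path through $D$, is an induced cycle whose closed neighbourhood includes $Y$. Now apply (R3).

From now on, let $C$ be a **shortest induced cycle of rank more than $2k^3$**. An *arc* is a nonempty set of consecutive vertices of $C$, and $N_C(v)=N(v)\cap C$.

**Step 2.** $\rho(C)>40k^4$.

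Otherwise, by (R3), $G-N[C]$ has a big component $D$. Every big set touches $D$, so $N(D)$ shields $C$. Any two vertices of $N(D)$ are linked. By Lemmas 1(a) and 6, $N(D)$ is covered by two balls of radius three, one for the caps and one for the odd vertices. By (R1) and (R3), $\rho(C)\le2k^3$, a contradiction.

**Step 3.** *For every $v\in N(C)$, the set $N_C(v)$ is an arc with at most three vertices.*

Otherwise $v$ has at least three neighbours on $C$, and each of its sectors $M$ omits at least two vertices of $C$. Then $M+v$ is shorter than $C$, so $\rho(M)\le2k^3$.

Let $S$ be a set of at most $k$ vertices shielding $N[v]$. It meets at most $2k$ sectors. It shields all the others, since adding a sector to a big set that meets it gives a big set meeting $N[v]$. So $\rho(C)\le k+2k\cdot2k^3$, contrary to Step 2.

**Step 4.** *Let arcs $I,A,I',A'$ partition $C$ in this cyclic order. Let $Y\supseteq N[I\cup I']$ have smaller rank than both $A$ and $A'$. Then an induced path in $G-Y$ links an odd vertex and a cap, one having all its neighbours on $C$ in $A$, and the other in $A'$.*

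By (R1) and (R2), there is a path from $N[A]$ to $N[A']$ in $G-Y$. Take a shortest one. By Step 3, $N[A]\cap N[A']\subseteq Y$, so its ends are distinct. By minimality, its ends are not on $C$ and its interior avoids $N[C]$. The neighbours of its ends on $C$ lie in $A$ and $A'$ respectively, so the ends are not close. By Lemma 6, one is odd and the other is a cap.

**Step 5.** *$G$ contains a theta.*

Adding a vertex raises rank by at most one. So by Step 2, we can partition $C$ into consecutive arcs $I,A,I',A'$ with
$$\rho(I)=\rho(I')=6k^2,\qquad \rho(A)=13k^3,\qquad \rho(A')>13k^3.$$
Apply Step 4 with $Y=N[I\cup I']$, which has rank at most $12k^3$. We obtain a path $J$ linking an odd vertex $c$ and a cap $c'$.

The arcs $N_C(c)$ and $N_C(c')$ have at most five vertices in total. The set $Y'$ of vertices within distance two of them has rank at most $5k^2$. Each of the two arcs between them includes $I$ or $I'$, and so has larger rank than $Y'$. Applying Step 4 to this new partition gives a path $J'$ in $G-Y'$ linking an odd vertex $d$ and a cap $d'$. In a suitable direction around $C$, the four neighbourhoods occur in the order
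$$N_C(c),\quad N_C(d),\quad N_C(c'),\quad N_C(d').$$

Since $J'$ avoids $Y'$, it touches neither $c$ nor $c'$, and neither of its ends is close to $c$ or $c'$. If $J'$ touched $J^*$, some end of $J'$ would be linked to both $c$ and $c'$, contrary to Lemma 6. So $J$ and $J'$ do not touch.

From $C\cup J\cup J'$, delete the arc running from the last neighbour of $c'$ to the first neighbour of $d'$, including both. For each of $c,d$ that has three neighbours on $C$, also delete the middle one. What remains is an induced theta. One branch vertex is $c$ if it has three neighbours on $C$, and its unique neighbour on $C$ otherwise. The other branch vertex arises from $d$ in the same way. The three paths run directly along $C$, through $c'$, and through $d'$.

This contradicts $G\in\mathcal E_t$ and proves Theorem 2. ∎
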